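# How Many Trees Does BART Need? Sharp Contraction Rates beyond Lipschitz Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax theory for Bayesian additive regression trees (BART) with hard splits and constant leaves has been confined to Hölder smoothness of order at most one. We show that this limit applies to single trees but not to forests. For every anisotropic smoothness vector $\alpha\in(0,\infty)^d$ and every number $T$ of trees that is at most polylogarithmic in $n$, the posterior contracts at the rate $n^{-s_T/(2s_T+1)}$ up to logarithmic factors, and in the worst case no faster. The exponent $s_T$ solves a covering problem for a simplex determined by $\alpha$. It follows that BART can be near-minimax precisely when the harmonic mean $\bar\alpha$ is at most $d$. If $\bar\alpha<d$ and some $\alpha_j>1$, then order $\log\log n$ trees are necessary and sufficient. With that many trees and geometrically decaying split probabilities, the rate is exactly $(\log n/n)^{\bar\alpha/(2\bar\alpha+d)}$. The upper bounds allow discontinuities, spatially varying smoothness, high-dimensional sparse inputs and arbitrary designs.

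## 1 Introduction

### 1.1 Motivation

BART (Chipman et al., 2010) models a regression function as a sum of $T$ step functions, each defined by a binary tree. Ročková and van der Pas (2020) and Ročková and Saha (2019) proved near-optimal posterior contraction for isotropic Hölder functions. Jeong and Ročková (2023), henceforth JR, extended this to sparse, piecewise heterogeneous anisotropic functions.

These results require smoothness at most one in every direction, as does the recent theory of optimal decision trees (Xu et al., 2026). The reason usually given is that step functions cannot exploit more regularity. Higher smoothness has therefore been reached by changing the model, through soft splits (Linero and Yang, 2018) or nonconstant leaves (Yee et al., 2024). Moreover, for a nonadditive truth the existing proofs use one tree and leave the other $T-1$ idle.

A simple example shows what this misses. On a square of side $\delta$, a twice differentiable function of two variables is additive up to an error of order $\delta^2$. Let one tree cut every such square into strips of width $\delta^2$ in the first coordinate, and let another do so in the second. Their sum attains error $\delta^2$ with about $\delta^{-3}$ leaves, whereas one tree needs $\delta^{-4}$. We determine how far this effect goes.

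### 1.2 Our Contribution

We find the contraction exponent of BART as a function of both the smoothness and the number of trees. Neither the splits nor the leaves are modified.

Several earlier ideas are related. Sums of approximations on grids of different shapes underlie sparse grids and the combination technique (Griebel et al., 1992; Bungartz and Griebel, 2004). See Nitsche (2006) and Griebel and Knapek (2009) for tensor-product approximation under various kinds of smoothness. Davydov and Rabarison (2014) showed that sums of piecewise polynomials on overlaid partitions can improve on a single partition.

In statistics, averages of many Mondrian trees adapt to smoothness up to two (Mourtada et al., 2020). Non-Bayesian estimators built from box indicators attain $n^{-1/3}$, up to logarithms, under conditions on mixed derivatives (Fang et al., 2021). McCartan and Huang (2026) obtain this rate by ridge regression on polynomially many random trees.

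The closest lower bound is due to Heo and Jeong (2026). For fixed $T$ and $\alpha<1$, they exhibit an $\alpha$-Hölder function of $p$ variables at which BART contracts no faster than $(\log n/n)^{\alpha/(2\alpha+p)}$. Like them, we combine posterior control of the number of leaves with an approximation lower bound. Castillo and Ročková (2021) proved a supremum-norm lower bound for Bayesian CART. None of these lower bounds gives an exponent that depends on $T$.

Our contributions are as follows.

- **Approximation theory.** Sums of $T$ trees with $N$ leaves approximate the anisotropic Hölder ball at the order $N^{-s_T}$, and no better, up to powers of $T\log N$.
- **Posterior contraction.** We extend Theorem 2 of JR from $\alpha\in(0,1]^d$ to all $\alpha\in(0,\infty)^d$. The design is arbitrary, the pieces may have different harmonic means, and the original polynomial split probability is allowed.
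- **Sharpness.** The exponent is optimal for the BART posterior for every $\alpha$ and $T$ considered. In several cases the logarithmic factor is optimal as well.
- **The number of trees.** We identify the order of $T$ needed for near-minimaxity. In particular, BART outperforms Bayesian CART on function classes with no additive structure.

### 1.3 Preview and Outline of the Paper

Consider the model

$$Y_i=f_0(x_i)+\varepsilon_i,\qquad \varepsilon_i\overset{\rm iid}{\sim}\mathrm N(0,\sigma_0^2),\qquad x_i\in[0,1]^p,\quad i=1,\dots,n. \tag{1}$$

Suppose that $f_0$ depends on $d$ coordinates and has smoothness $\alpha$ with harmonic mean $\bar\alpha$. The classical minimax rate is $n^{-\bar\alpha/(2\bar\alpha+d)}$ (see, e.g., Hoffmann and Lepski, 2002). Theorems 3 and 4 show that the rate of BART is $n^{-s_T/(2s_T+1)}$ up to logarithms. For a twice differentiable function of two variables this equals $n^{-T/(3T+1)}$, which moves from $n^{-1/4}$ at $T=1$ to the minimax rate $n^{-1/3}$ as $T$ grows. The general picture is as follows (Corollary 1).

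| Smoothness | Trees needed for the minimax rate up to logarithms |
|---|---|
| $\max_j\alpha_j\le1$ | one |
| $\max_j\alpha_j>1$ and $\bar\alpha<d$ | of order $\log\log n$ |
| $\bar\alpha=d\ge2$ | of order $(\log n/\log\log n)^{d-1}$ |
| $\bar\alpha>d$ | not attainable; the best rate is $n^{-1/3}$ |

Sections 2 and 3 set up the function spaces and priors. Section 4 develops the approximation theory, and Section 5 states the results on the posterior. Section 6 lists what remains open. Proofs are collected in the Appendix.

## 2 Preliminaries

### 2.1 Notation and Terminology

Positive constants $c$ and $C$ may change from line to line. They may depend on $d$, the smoothness, the Hölder radius, the hyperparameters and the constants in the assumptions, but not on $n$, $T$, or the quantities $R$, $L$, $N$ below. The symbols $\lesssim$ and $\asymp$ hide such constants. We write $\|f\|_n^2=n^{-1}\sum_if(x_i)^2$, and $\|f\|_2$ and $\|f\|_\infty$ for the Lebesgue $L_2$-norm and the supremum norm.

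For $l\in\mathbb R^d$, let $|l|=\sum_j|l_j|$. Inequalities, maxima $l\vee m$, positive parts $l_+$ and rounding act coordinatewise. We say that $m$ *dominates* $l$ if $l\le m$. A family of vectors dominates a set if every point of the set is dominated by some member. The unit vectors are $e_1,\dots,e_d$.

A *box* $\Psi$ is a product of intervals $[\Psi]_j$. For $m\in\mathbb N_0^d$, the grid $\mathcal G_m$ divides $[0,1]^d$ into $2^{|m|}$ cells with side lengths $2^{-m_j}$. Its intervals are left-open, except those containing $0$. A function that is constant on each cell is an *$m$-step function*.

### 2.2 Anisotropic Function Spaces of Arbitrary Smoothness

**Definition 1 (Anisotropic Hölder ball).** Let $\alpha\in(0,\infty)^d$ and $r_j=\lceil\alpha_j\rceil-1$. Let $\Psi\subseteq[0,1]^d$ be a box with nonempty interior. The ball $\mathcal H_\lambda^\alpha(\Psi)$ consists of the functions $h:\Psi\to\mathbb R$ such that, for every $j$, we have $|\partial_j^ih|\le\lambda$ for $0\le i\le r_j$, and

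$$|\partial_j^{r_j}h(x)-\partial_j^{r_j}h(x')|\le\lambda|x_j-x_j'|^{\alpha_j-r_j}$$

whenever $x$ and $x'$ differ only in coordinate $j$. We abbreviate $\mathcal H_\lambda^\alpha=\mathcal H_\lambda^\alpha([0,1]^d)$.

No mixed derivatives are assumed. For $\alpha\in(0,1]^d$, this is the space of JR together with a bound on $|h|$. The balls decrease as $\alpha$ increases. Throughout, we write

$$v=(1/\alpha_1,\dots,1/\alpha_d),\qquad s=1/|v|=\bar\alpha/d,\qquad s_\infty=\min(s,1).$$

We set $\kappa(\alpha)=1$ if $\sum_{j\in J}v_j=1$ for some $J\subseteq\{1,\dots,d\}$ with at least two elements, and $\kappa(\alpha)=0$ otherwise. Thus $\kappa=0$ for almost every $\alpha$, and for every $\alpha\in(0,1]^d$.

### 2.3 Trees and Forests

A *tree partition* is obtained from the unit cube by recursive axis-parallel cuts, with each cutting hyperplane assigned to either side. For example, $\mathcal G_m$ is a tree partition of depth $|m|$. A *forest* $\mathcal E$ consists of $T$ tree partitions $\{\Omega_k^t\}_k$ of $[0,1]^p$. Together with step-heights $B=(\beta_k^t)$, it defines

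$$f=\sum_{t=1}^T\sum_k\beta_k^t\,\mathbf 1_{\Omega_k^t}.$$

The total number of leaves is denoted by $N(\mathcal E)$. A *split-net* is a collection of finite sets $\mathcal Z_1,\dots,\mathcal Z_p\subset(0,1)$ of candidate cutpoints.

## 3 Tree and Forest Priors

We use the construction of JR, which includes the Dirichlet sparsity prior of Linero (2018), and we allow $T$ to depend on $n$.

**(P1)** The number of trees satisfies $1\le T\le(\log n)^A$ for a fixed $A>0$. Draw $\eta\sim\mathrm{Dir}(\zeta/p^\xi,\dots,\zeta/p^\xi)$, where $\zeta>0$ and $\xi>1$. Given $\eta$, the trees grow independently. A node $\Omega$ at depth $\ell$ attempts a split with probability $q_\ell$. It then draws a coordinate $j$ from $\eta$ and a cutpoint $z$ uniformly from the points of $\mathcal Z_j$ interior to $[\Omega]_j$. Its children are $\Omega\cap\{x_j\le z\}$ and $\Omega\cap\{x_j>z\}$. If no cutpoint is available, the node is terminal. For $\nu\in(0,1)$ and $\nu'>0$, either

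- $q_\ell=\nu^{\ell+1}$, the *geometric* rule of Ročková and Saha (2019), in which case we set $\omega_n=1$; or
- $q_\ell=\nu(1+\ell)^{-\nu'}$, the *polynomial* rule of Chipman et al. (2010), in which case we set $\omega_n=\sqrt{\log n}$.

**(P2)** Given $\mathcal E$, the vector $B$ is centered normal, and the eigenvalues of its covariance matrix lie in $[c/T,C]$.

**(P3)** Independently, $\sigma^2$ has a fixed inverse gamma prior.

Condition (P2) covers both a fixed variance and the customary variance proportional to $1/T$.

## 4 Approximating the True Function

### 4.1 The Forest Exponent

Think of $l\in\mathbb N_0^d$ as describing detail at scale $2^{-l_j}$ in coordinate $j$. The grid $\mathcal G_m$ captures this detail if $l\le m$, at a cost of $2^{|m|}$ leaves. We will see that accuracy $2^{-L}$ requires capturing $L$ times the simplex

$$\Delta_\alpha=\mathrm{conv}\{e_1,\dots,e_d,v\}.$$

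**Definition 2 (Forest exponent).** The exponent $s_T=s_T(\alpha)$ is defined by

$$\frac1{s_T}=\min\Big\{\max_{t\le T}|m^t|:\ m^1,\dots,m^T\in[0,\infty)^d\text{ dominate }\Delta_\alpha\Big\}.$$

The minimum is attained by compactness, and $s_T$ is nondecreasing in $T$.

**Proposition 1 (Behavior of the exponent).**

(i) We have $1/s_1=\sum_j\max(1,1/\alpha_j)$ and $s_1\le s_T\le s_\infty$. In particular, $s_T=s$ for all $T$ if $\alpha\in(0,1]^d$.

(ii) If $s<1$ and $\max_j\alpha_j>1$, then $e^{-CT}\le s-s_T\le Ce^{-cT}$.

(iii) If $s\ge1$ and $d\ge2$, then $1-s_T\asymp T^{-1/(d-1)}$. If moreover $d=2$, then $s_T=T/(T+1)$.

(iv) If $d=2$, then $\Delta_\alpha$ can be replaced in Definition 2 by a subset of at most $T+1$ points.

**Proof.** See Section A.1. ∎

### 4.2 Approximation Theory

**Theorem 1 (Approximation by forests).** Let $h\in\mathcal H_\lambda^\alpha$ and $L\ge1$.

(i) For every $T$, there are $m^t$-step functions $F_t$, $t\le T$, such that $|m^t|\le L/s_T$ and

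$$\Big\|h-\sum_tF_t\Big\|_\infty\le CT^dL^\kappa2^{-L}.$$

(ii) If $s<1$, there are at most $C\log(2L)$ functions $F_t$, each an $m^t$-step function, such that

$$\sum_t2^{|m^t|}\le C2^{L/s},\qquad\Big\|h-\sum_tF_t\Big\|_\infty\le C2^{-L}.$$

In both cases $\|F_t\|_\infty\le C$.

**Proof.** See Section A.2. ∎

These approximants use regular grids. The next theorem shows that irregular partitions adapted to $h$ cannot improve the exponent.

**Theorem 2 (Approximation lower bound).** Let $N\ge3$ and $T\ge1$.

(i) There is an $h\in\mathcal H_\lambda^\alpha$ with the following property. If $F$ is a sum of $T$ functions, each constant on the elements of a partition of $[0,1]^d$ into at most $N$ boxes, then

$$\mathrm{Leb}\{|F-h|\ge\rho N^{-s_T}\}\ge\rho,\qquad\rho=c(T\log N)^{-C}.$$

If $d=2$, one may take $\rho=cT^{-C}$.

(ii) There is an $h\in\mathcal H_\lambda^\alpha$ such that every linear combination $F$ of at most $N$ box indicators satisfies

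$$\mathrm{Leb}\{|F-h|\ge cN^{-s_\infty}\}\ge c.$$

**Proof.** See Section A.3. ∎

## 5 BART in Nonparametric Regression

### 5.1 Posterior Contraction Rates

We work with model (1) under the following assumptions. The dimension $p$ and the number $R$ of pieces may grow with $n$.

**(A1)** We have $f_0(x)=h_0(x_{S_0})$ for a set $S_0$ of $d$ coordinates. There is a tree partition $\{\Xi_1,\dots,\Xi_R\}$ of $[0,1]^d$, of depth $\lesssim\log n$, such that $h_0|_{\Xi_r}\in\mathcal H_\lambda^{\alpha_r}(\Xi_r)$ for every $r$. The values $d$ and $\lambda$ are fixed, and the vectors $\alpha_r$ belong to a fixed finite set $\mathcal A\subset(0,\infty)^d$.

**(A2)** The variance $\sigma_0^2$ lies in a fixed compact subset of $(0,\infty)$.

**(A3)** Each $\mathcal Z_j$ has at most $n^C$ points. Whenever $x_{ij}<x_{i'j}$, some $z\in\mathcal Z_j$ satisfies $x_{ij}\le z<x_{i'j}$.

For every design, the midpoints of consecutive distinct covariate values satisfy (A3). In this subsection $s_T$ and $s$ denote minima over $\mathcal A$, and $\kappa$ denotes the maximum.

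**Theorem 3 (Posterior contraction).** Assume (A1)–(A3) and (P1)–(P3). Let $\epsilon_n$ be either of the following sequences.

(i) For any $T$,

$$\epsilon_n=\sqrt{\frac{d\log p}{n}}+T^d(\log n)^\kappa\Big(\frac{R\log n}{n}\Big)^{s_T/(2s_T+1)}.$$

(ii) If $s<1$ and $C_1\log\log n\le T\lesssim\log n$ for a sufficiently large constant $C_1$,

$$\epsilon_n=\sqrt{\frac{d\log p}{n}}+\Big(\frac{R\log n}{n}\Big)^{s/(2s+1)}.$$

If $\omega_n\epsilon_n\to0$, then there is a constant $M$ such that

$$\mathbb E_0\Pi\big\{\|f-f_0\|_n+|\sigma^2-\sigma_0^2|>M\omega_n\epsilon_n\,\big|\,Y\big\}\to0, \tag{2}$$

$$\mathbb E_0\Pi\big\{N(\mathcal E)>M\omega_n^2n\epsilon_n^2/\log n\,\big|\,Y\big\}\to0. \tag{3}$$

The constant and the convergence are uniform over the truths, designs and split-nets satisfying the assumptions.

**Proof.** See Section A.4. ∎

Since $s/(2s+1)=\bar\alpha/(2\bar\alpha+d)$, part (ii) gives the rate of JR over the whole range $\bar\alpha<d$. The choice $T=\lceil\log n\rceil$ works for all such smoothness vectors at once. Part (i) applies to a fixed $T$, and hence to the prior of JR itself.

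**Remark 1.** For $\alpha_r\in(0,1]^d$ with a common harmonic mean, JR also let $d$, $\lambda\ge1$ and the $\alpha_r$ vary with $n$, assuming $\|f_0\|_\infty\lesssim\sqrt{\log n}$ and a fixed $T$. Lemma 4 below covers this case under (A3), with no regularity condition on the design. On $\Xi_r$, use the grid with $m_j=\lfloor L/\alpha_{rj}\rfloor$. This gives error at most $2\lambda d2^{-L}$ with at most $R2^{L/s}$ leaves. Choosing $L$ so that $\lambda d2^{-L}=(\lambda d)^{1/(2s+1)}(R\log n/n)^{s/(2s+1)}$ yields their rate.

### 5.2 Lower Bound for the Posterior

We now take $R=1$ and $\mathcal A=\{\alpha\}$, fix $p\ge d$, and draw the design points independently and uniformly from $[0,1]^p$. The split-net may depend on the design, and $\mathbb E_0$ now also averages over the design.

**Theorem 4 (Sharpness).** Assume (A2), (A3) and (P1)–(P3) in this setting. There are functions $f_0=f_{0,n}$ satisfying (A1) such that

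$$\mathbb E_0\Pi\big\{\min(\|f-f_0\|_n,\|f-f_0\|_2)\le\delta_n\,\big|\,Y\big\}\to0,$$

where $\delta_n$ may be chosen as follows.

(i) For any $T$ and either splitting rule, $\delta_n=n^{-s_T/(2s_T+1)}(\log n)^{-C}$.

(ii) Under the geometric rule, $\delta_n=c\epsilon_n$, with $\epsilon_n$ from Theorem 3, in each of the following cases:

- (a) the setting of Theorem 3(ii);
- (b) $T$ is fixed and $\alpha\in(0,1]^d$;
- (c) $T$ is fixed, $d=2$ and $\kappa=0$.

**Proof.** See Section A.5. ∎

Case (b) is an anisotropic counterpart of the bound of Heo and Jeong (2026). Call BART *near-minimax* if it contracts in $\|\cdot\|_n$, uniformly over the truths in (A1), at the rate $n^{-\bar\alpha/(2\bar\alpha+d)}(\log n)^C$ for some $C$.

**Corollary 1 (Number of trees).** In the setting of Theorem 4, BART is near-minimax if and only if $s-s_T\lesssim\log\log n/\log n$. In particular, the following hold.

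(i) If $\max_j\alpha_j\le1$, it is near-minimax for every $T$.

(ii) If $\max_j\alpha_j>1$ and $\bar\alpha<d$, it is near-minimax when $T\ge C\log\log n$, and is not when $T\le c\log\log n$.

(iii) If $\bar\alpha=d\ge2$, it is near-minimax if and only if $T\gtrsim(\log n/\log\log n)^{d-1}$.

(iv) If $\bar\alpha>d$, it is never near-minimax. Its best rate is $n^{-1/3}$ up to logarithms, attained when $T\gtrsim(\log n/\log\log n)^{d-1}$.

**Proof.** See Section A.5. ∎

## 6 Discussion

Constant leaves limit a single tree to smoothness one. They limit a forest only to the rate $n^{-1/3}$, which corresponds to smoothness $d$. Below that limit, the gap between the exponent of BART and the minimax exponent closes exponentially fast in $T$.

Outside the cases of Theorem 4(ii), we have determined the power of $n$ but not the power of $\log n$. We do not know whether the factor $\omega_n$ is needed under the polynomial rule, and we make no claim of optimality in $R$. Our lower bounds are worst-case statements about the posterior distribution for polylogarithmic $T$. They do not rule out faster convergence of the posterior mean.

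## Appendix A. Technical Proofs

For $l\in[0,\infty)^d$, define

$$g_l(k)=k+|(l-kv)_+|,\qquad\phi(l)=\min_{k\ge0}g_l(k),$$

where $k$ is real. Then $\phi(l)\le L$ if and only if $l\le kv+y$ for some $k\ge0$ and $y\ge0$ with $k+|y|=L$. Equivalently, $l$ is dominated by a point of $L\Delta_\alpha$. It follows that $\phi(l)\ge s_\infty|l|$. We also have $\phi(\lceil l\rceil)\le\phi(l)+d$.

### A.1 Proof of Proposition 1

The following lemma is also used for Theorem 1.

**Lemma 1 (Dyadic covering).** Suppose that $|v|>1$. Put $b=(1+|v|)/2$ and $c_0=(|v|-b)/2$, and let

$$U_L=\{kv+y:\ 0\le k\le L,\ y\ge0,\ |y|\le b(L-k)\}.$$

There is an integer $J$, depending only on $\alpha$, with the following property. If $w>0$, $I\in\mathbb N_0$ and $2^Iw\ge L$, then $U_L$ is dominated by a family consisting of

- one vector with $|m|\le|v|L+dbw$, and
- for each $0\le i<I$, at most $J$ vectors with $|m|\le|v|L-c_02^iw$.

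**Proof.** Let $x=kv+y\in U_L$ and $u=L-k$. If $u\le w$, then $x\le Lv+bw(1,\dots,1)$.

Otherwise $w_i<u\le2w_i$, where $w_i=2^iw$ for some $i<I$. The vector $x-Lv=y-uv$ has coordinates in $[-2|v|w_i,2|v|w_i]$, and their sum is at most $-2c_0w_i$. Round each coordinate up to a multiple of $c_0w_i/d$ and add $Lv$. The result $m$ dominates $x$ and satisfies $|m|\le|v|L-c_0w_i$. For each $i$, it takes at most $(4d|v|/c_0+2)^d$ values. ∎

**Proof of Proposition 1.** *Verification of (i).* The least vector dominating $\Delta_\alpha$ has coordinates $\max(1,v_j)$. Since $e_1$ and $v$ must be dominated, $1/s_T\ge\max(1,|v|)$.

*Verification of (ii).* We have $\Delta_\alpha\subseteq U_1$. Lemma 1 with $I=\lfloor(T-1)/J\rfloor$ and $w=2^{-I}$ gives $1/s_T\le|v|+db2^{-I}$.

For the other direction, assume $\alpha_1>1$. Put $a_1=1-v_1$ and $a_2=|v|-v_1$, so that $0<a_1<a_2$. The points $l(\theta)=(1-\theta)v+\theta e_1$, $0\le\theta\le1$, lie in $\Delta_\alpha$, and

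$$|l(\theta)\vee l(\theta')|=|v|+a_1\theta'-a_2\theta\qquad(\theta\le\theta').$$

Take the $T+1$ values $\theta_i=(a_1/2a_2)^i$, $0\le i\le T$. In any dominating family of $T$ vectors, one vector dominates two of the points $l(\theta_i)$. Hence $1/s_T\ge|v|+(a_1/2)(a_1/2a_2)^{T-1}$. Both bounds follow because $s-s_T=ss_T(1/s_T-|v|)$.

*Verification of (iii).* Since $v\le v/|v|$, it is necessary and sufficient to dominate $\{l\ge0:|l|=1\}$. Let $K=\lfloor T^{1/(d-1)}\rfloor$. Given such an $l$, choose $i_j\in\{1,\dots,K\}$ with $i_j-1\le Kl_j\le i_j$ for $j<d$. Set $m_j=i_j/K$ for $j<d$ and $m_d=1-\sum_{j<d}(i_j-1)/K$. Then $l\le m$ and $|m|=1+(d-1)/K$. At most $K^{d-1}\le T$ vectors arise.

Conversely, let $K'$ be the least integer with $\binom{K'+d-1}{d-1}>T$, so that $K'\lesssim T^{1/(d-1)}$. The simplex contains more than $T$ points whose coordinates are multiples of $1/K'$. Any two of them satisfy $|l\vee l'|\ge1+1/K'$. Therefore

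$$1+1/K'\le1/s_T\le1+(d-1)/K.$$

For $d=2$, we have $K=K'=T$.

*Verification of (iv).* If $s_T=s_\infty$, a maximizer of $|l|$ on $\Delta_\alpha$ suffices. Otherwise fix $a\in[1/s_\infty,1/s_T)$. The maximal points of the convex set $\Delta_\alpha$ form an arc along which $l_1$ decreases and $l_2$ increases. For two points $w,w'$ on the arc, $w\vee w'$ dominates the part between them.

Let $w^0$ be the first endpoint. Given $w^{i-1}$, move along the arc to a point $w^i$ with $|w^{i-1}\vee w^i|=a$. This is possible for every $i\le T$, since otherwise at most $T$ vectors with $|m|\le a$ would dominate $\Delta_\alpha$. By monotonicity, $|w^i\vee w^{i'}|\ge a$ for all $i\ne i'$.

Let $a\uparrow1/s_T$ and pass to a convergent subsequence. The limits satisfy $|w^i\vee w^{i'}|\ge1/s_T$ for $i\ne i'$. In any family of $T$ vectors dominating them, one vector dominates two. ∎

### A.2 Proof of Theorem 1

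Let $P_i^j$ average a function, in coordinate $j$, over the dyadic intervals of length $2^{-i}$. Put $P_{-1}^j=0$ and $P_\infty^j=\mathrm{Id}$. Operators in different coordinates commute. For integer vectors $0\le l\le l'$, where $l'_j=\infty$ is allowed, define

$$D_{l,l'}=\prod_{j=1}^d\big(P^j_{l_j'}-P^j_{l_j-1}\big).$$

If $l'$ is finite, then $D_{l,l'}h$ is an $l'$-step function.

**Lemma 2 (Size of the details).** Let $h\in\mathcal H_\lambda^\alpha$ and $a(k)=\lceil kv\rceil$. Then $h=\sum_{k\ge0}u_k$ uniformly, where $u_k$ is a polynomial on each cell of $\mathcal G_{a(k)}$ and

$$\|D_{l,l'}u_k\|_\infty\le C2^{-k-|(l-a(k))_+|}. \tag{4}$$

Moreover,

$$\|D_{l,l'}h\|_\infty\le C(1+\phi(l))^\kappa2^{-\phi(l)}. \tag{5}$$

**Proof.** Let $r=\max_jr_j$. Let $Q_i^j$ be the $L_2$-projection, in coordinate $j$, onto piecewise polynomials of degree at most $r$ on the dyadic intervals of length $2^{-i}$. By scaling, these operators are uniformly bounded in the supremum norm. Taylor's theorem then gives $\|h-Q_i^jh\|_\infty\le C2^{-i\alpha_j}$.

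Put $Q_k=\prod_jQ^j_{a_j(k)}$. Telescoping over $j$ yields $\|h-Q_kh\|_\infty\le C2^{-k}$. Set $u_0=Q_0h$ and $u_k=Q_kh-Q_{k-1}h$. Then $\|u_k\|_\infty\le C2^{-k}$, and on each cell of $\mathcal G_{a(k)}$ the function $u_k$ has degree at most $r$ in every variable.

Suppose that, in coordinate $j$, a function $u$ is a polynomial of degree at most $r$ on each dyadic interval of length $2^{-a_j}$. For $l_j>a_j$, Markov's inequality for polynomials gives

$$\|(P^j_{l_j'}-P^j_{l_j-1})u\|_\infty\le\|u-P^j_{l_j-1}u\|_\infty\le C2^{a_j-l_j}\|u\|_\infty.$$

For $l_j\le a_j$, we use the bound $2\|u\|_\infty$. Operators in the other coordinates preserve the hypothesis on $u$. Applying these bounds one coordinate at a time proves (4).

Summing (4) gives $\|D_{l,l'}h\|_\infty\le C\sum_{k\in\mathbb N_0}2^{-g_l(k)}$. The function $g_l$ is convex and piecewise linear. Its slopes are $1-\sum_{j\in J}v_j$, where $J=\{j:l_j>kv_j\}$. The nonzero slopes are bounded away from zero, so the terms outside the interval of minimizers contribute at most $C2^{-\phi(l)}$.

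The interval of minimizers lies in $[0,\phi(l)]$, because $g_l(k)\ge k$. This proves (5) if $\kappa=1$, or if the interval is a single point. In the remaining case, the slope vanishes on an interval where $J=\{j\}$ and $\alpha_j=1$. Then $\phi(l)=l_j\ge1$, and the Lipschitz condition gives

$$\|D_{l,l'}h\|_\infty\le2^{d-1}\|h-P^j_{l_j-1}h\|_\infty\le C2^{-l_j}.\qquad∎$$

**Proof of Theorem 1.** *Verification of (i).* Let $\mu^1,\dots,\mu^T$ attain the minimum in Definition 2, and put $m^t=\lfloor L\mu^t\rfloor$. These vectors dominate every $l\in\mathbb N_0^d$ with $\phi(l)\le L$.

In coordinate $j$, cut $\mathbb N_0$ immediately after each value $m_j^t$. This produces at most $T+1$ intervals. Their products are at most $(T+1)^d$ blocks $[l,l']$, and telescoping gives $h=\sum D_{l,l'}h$ over these blocks.

If $l\le m^t$ for some $t$, then $l'\le m^t$, so $D_{l,l'}h$ is an $m^t$-step function. Assign it to one such $t$, and let $F_t$ be the sum of the terms assigned to $t$. Every unassigned block has $\phi(l)>L$ and contributes at most $CL^\kappa2^{-L}$ by (5). This proves the error bound.

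Distinct blocks have distinct corners $l$. Since $\phi(l)\ge s_\infty|l|$, the bound (5) is summable over $l\in\mathbb N_0^d$. Hence $\|F_t\|_\infty\le C$.

*Verification of (ii).* For $y\in\mathbb N_0^d$, put $u_{k,y}=D_{l,l'}u_k$, where $(l_j,l_j')=(0,a_j(k))$ if $y_j=0$, and $l_j=l_j'=a_j(k)+y_j$ otherwise. Then $u_{k,y}$ is an $(a(k)+y)$-step function. By telescoping and (4),

$$h=\sum_{k,y}u_{k,y},\qquad\|u_{k,y}\|_\infty\le C2^{-k-|y|}.$$

Keep the terms with $k\le L$ and $|y|\le b(L-k)$, where $b>1$ is as in Lemma 1. The discarded terms have total norm at most

$$C2^{-L}\Big(1+\sum_{k\le L}(1+L-k)^{d-1}2^{-(b-1)(L-k)}\Big)\le C2^{-L}.$$

Apply Lemma 1 with $w=1$ and $I=\lceil\log_2L\rceil$, and round the resulting vectors up to integer vectors $m^t$. There are at most $1+JI$ of them, and

$$\sum_t2^{|m^t|}\le2^{|v|L+d}\Big(2^{db}+J\sum_{i\ge0}2^{-c_02^i}\Big)\le C2^{L/s}.$$

Every retained term is an $m^t$-step function for some $t$, and we assign it to that $F_t$. Finally, $\|F_t\|_\infty\le\sum_{k,y}\|u_{k,y}\|_\infty\le C$. ∎

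### A.3 Proof of Theorem 2

For $l\in\mathbb N_0^d$, choose a cell $Q\in\mathcal G_l$ uniformly at random. Then choose $x^0,x^1$ independently and uniformly in $Q$. Denote this law by $\mathbb P_l$. For $e\in\{0,1\}^d$, the *vertex* $x^e=(x_j^{e_j})_j$ is uniform on $[0,1]^d$. Define the mixed difference

$$\square h=\sum_{e\in\{0,1\}^d}(-1)^{|e|}h(x^e).$$

It vanishes if, on $Q$, the function $h$ does not depend on one of the coordinates.

For every measurable $G\subseteq[0,1]^d$,

$$\mathbb P_l\{x^e\in G\text{ for all }e\}\ge\mathrm{Leb}(G)^{2^d}. \tag{6}$$

This is the usual box-norm inequality. It follows by applying the Cauchy–Schwarz inequality once in each coordinate within $Q$, and then Jensen's inequality over $Q$.

**Lemma 3 (A function with large mixed differences).** Let $\mathcal W\subset\mathbb N_0^d$ be finite and nonempty, let $\tau\in(0,1)$, and put $\gamma=\tau/(16d|\mathcal W|)$. There is an $h\in\mathcal H_\lambda^\alpha$ such that

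$$\mathbb P_l\big\{|\square h|\le\lambda\gamma^{2d+2}2^{-\phi(l)}\big\}\le\tau\qquad\text{for every }l\in\mathcal W.$$

**Proof.** For $l\in\mathcal W$, let $k=k(l)$ minimize $g_l$. Define

$$\psi_l(x)=2^{-k}\prod_j\sin(2^{kv_j}x_j+\theta_j),\qquad h=\frac{\lambda}{2|\mathcal W|}\sum_{l\in\mathcal W}\chi_l\psi_l.$$

Here the $\theta_j$ are uniform on $[0,2\pi]$, the $\chi_l$ are uniform on $[-1,1]$, and all are independent. Direct differentiation, with the inequality $\min(2,t)\le2t^a$ for $0<a\le1$, shows that $\psi_l\in\mathcal H_2^\alpha$. Hence $h\in\mathcal H_\lambda^\alpha$.

Fix $l$. We have

$$|\square\psi_l|=2^{-k}\prod_j2\Big|\cos\Big(2^{kv_j}\frac{x_j^1+x_j^0}2+\theta_j\Big)\Big|\,\Big|\sin\Big(2^{kv_j}\frac{x_j^1-x_j^0}2\Big)\Big|.$$

Each cosine is at most $\gamma$ in absolute value with probability at most $\gamma$. Given $Q$ and $x^0$, the argument of the $j$th sine is uniform on an interval of length $w=2^{kv_j-l_j}/2$. For $t\le1$, the set $\{|\sin|\le t\}$ occupies at most a fraction $(1+2\pi/w)t$ of such an interval. Thus this sine is at most $\gamma\min(1,2w)=\gamma2^{-(l_j-kv_j)_+}$ in absolute value with probability at most $14\gamma$. Therefore $|\square\psi_l|\ge\gamma^{2d}2^{-\phi(l)}$, except on an event of probability at most $15d\gamma$.

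Off that event, condition on everything except $\chi_l$. The inequality $|\square h|\le\lambda\gamma|\square\psi_l|/(2|\mathcal W|)$ confines $\chi_l$ to an interval of length $2\gamma$. Since $\gamma\le1/(2|\mathcal W|)$, the event in the lemma has joint probability at most $16d\gamma=\tau/|\mathcal W|$. Summing over $l$ shows that some realization of $(\theta,\chi)$ works for all $l$ at once. ∎

**Proof of Theorem 2.** *Verification of (i).* Put

$$\gamma_0=\frac1{6dT},\qquad K=\log_2N+(d+1)\log_2(1/\gamma_0),\qquad L=s_TK+1.$$

Let $\mathcal W=\{\lceil Ll\rceil:l\in\Delta_\alpha\}$, so that $|\mathcal W|\le CL^d$. If $d=2$, replace $\Delta_\alpha$ by the subset in Proposition 1(iv), so that $|\mathcal W|\le T+1$. In either case $\phi\le L+d$ on $\mathcal W$. Since $K/L<1/s_T$, no $T$ vectors with $|m^t|\le K$ dominate $\mathcal W$.

Let $\rho_0=1/(4|\mathcal W|)$ and $\tau=\rho_0^{2^d}/2$. Take $h$ and $\gamma$ from Lemma 3, and put $\delta=\lambda\gamma^{2d+2}2^{-L-2d}$. We show that every $F$ in the theorem satisfies

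$$\mathrm{Leb}\{|F-h|\ge\delta\}\ge\rho_0. \tag{7}$$

This suffices, because $2^{-L}\ge cT^{-(d+1)}N^{-s_T}$ and $L\le CT\log N$.

Let $\Omega_t(z)$ be the box of the $t$th partition that contains $z$, and let $w_j^t(z)$ be its side lengths. Call $z$ *good* if the following two conditions hold for every $t$:

- the box $\Omega_t(z)$ has volume at least $\gamma_0/N$;
- for every $j$, the distance from $z_j$ to both endpoints of $[\Omega_t(z)]_j$ exceeds $\gamma_0w_j^t(z)$.

The points that are not good have measure at most $T(2d+1)\gamma_0\le1/2$.

For a good $z$, put $m_j^t(z)=-\log_2(\gamma_0w_j^t(z))$. Then $|m^t(z)|\le K$, so some $l\in\mathcal W$ is dominated by none of the vectors $m^t(z)$. By the pigeonhole principle, a single $l$ has this property for all $z$ in a set $G_0$ of good points with $\mathrm{Leb}(G_0)\ge2\rho_0$.

Say that a box $\Omega$ *spans* a cell $Q\in\mathcal G_l$ if $[Q]_j\subseteq[\Omega]_j$ for some $j$. If $z\in G_0\cap Q$, then for each $t$ there is a $j$ with $2^{-l_j}<\gamma_0w_j^t(z)$. Hence every $\Omega_t(z)$ spans $Q$.

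Write $F$ as a sum of terms $\beta\mathbf 1_\Omega$ over the boxes of its $T$ partitions. On each cell $Q$, define $\widetilde F$ by retaining only the terms whose boxes span $Q$. On $Q$, each retained term is independent of one coordinate, so $\square\widetilde F=0$. Moreover, $\widetilde F=F$ on $G_0$.

Suppose that (7) fails. Then $G=G_0\cap\{|F-h|<\delta\}$ has measure at least $\rho_0$. By (6), all vertices lie in $G$ with $\mathbb P_l$-probability at least $2\tau$. On that event,

$$|\square h|=|\square(h-\widetilde F)|<2^d\delta\le\lambda\gamma^{2d+2}2^{-\phi(l)}.$$

This contradicts Lemma 3.

*Verification of (ii).* We count empty cells, in the spirit of Roth (1954). Let $K=\log_2N+d+1$ and $l=\lceil Kv/|v|\rceil$. Taking $k=0$ or $k=K/|v|$ shows that $\phi(l)\le s_\infty K+d$.

The grid $\mathcal G_l$ has at least $2^{d+1}N$ cells. Hence at least half of them contain no corner of any of the $N$ boxes in their interior. For such a cell $Q$ and each box $\Omega$, there is a $j$ for which the interior of $[Q]_j$ contains no endpoint of $[\Omega]_j$. Thus $\square F=0$ almost surely on $Q$.

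Take $h$ from Lemma 3 with $\mathcal W=\{l\}$ and $\tau=1/4$. With probability at least $1/4$, we have $|\square(F-h)|\ge cN^{-s_\infty}$, and then $|F-h|\ge2^{-d}cN^{-s_\infty}$ at some vertex. Each vertex is uniform, so the set where this inequality holds has measure at least $2^{-d-2}$. ∎

### A.4 Proof of Theorem 3

We reduce the theorem to the existence of a good forest. The reduction, Lemma 4, follows the prior-mass and sieve scheme of Ghosal et al. (2000), which JR also use. We give the details because $T$ grows and two splitting rules are allowed.

**Lemma 4 (From approximation to contraction).** Assume (A2), (A3) and (P1)–(P3). Suppose that $n\epsilon_n^2\ge n^{1/3}$ and $\omega_n\epsilon_n\to0$. Let $f^*$ be given by a forest of $T$ trees with arbitrary real cutpoints. Suppose that it has depth $\lesssim\log n$, has $N$ leaves, splits on at most $d\ge1$ coordinates, and has heights bounded by $H$. If

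$$\|f^*-f_0\|_n\lesssim\epsilon_n,\qquad N(\log n+TH^2)+d\log p\lesssim n\epsilon_n^2,$$

then (2) and (3) hold. Here $d$ may depend on $n$.

**Proof of Theorem 3.** Each $h_0|_{\Xi_r}$ extends to the closure of $\Xi_r$. An affine change of variables turns it into an element of $\mathcal H_\lambda^{\alpha_r}$, since the side lengths are at most one.

For (i), define $L$ by $2^{-L}=(R\log n/n)^{s_T/(2s_T+1)}$. Then $1\le L\lesssim\log n$ for large $n$, and $R2^{L/s_T}\log n=n2^{-2L}$. Apply Theorem 1(i) on every piece. Let the $t$th tree first form the partition $\{\Xi_r\}$ and then refine each $\Xi_r$ by its own $t$th grid.

This forest has depth $\lesssim\log n$, bounded heights and $N\le RT2^{L/s_T}$ leaves. Its uniform error is at most $CT^dL^\kappa2^{-L}\lesssim\epsilon_n$. Also,

$$N(\log n+T)\lesssim T^2n2^{-2L}\le n\epsilon_n^2,$$

and $n\epsilon_n^2\ge n^{1/3}$ because $s_T\le1$. Lemma 4 applies.

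For (ii), scale down each $\alpha_r$ so that its harmonic mean equals $ds$. This only enlarges the ball. Define $L$ as above with $s$ in place of $s_T$, and apply Theorem 1(ii) on every piece. Only $C\log(2L)\le C_1\log\log n$ trees are needed. The others are left unsplit, with height zero.

The error is at most $C2^{-L}$, and $N\le T+CR2^{L/s}$. Since $T\lesssim\log n$, we obtain $N(\log n+T)\lesssim n\epsilon_n^2$, and Lemma 4 applies again.

The argument holds, with the same constants, along arbitrary sequences of truths, designs and split-nets. This gives uniformity. ∎

**Proof of Lemma 4.** Write $E_n=n\epsilon_n^2$ and $D_n=\omega_n^2E_n=o(n)$. All bounds below are for large $n$.

*Step 1: prior mass.* Process each tree of $f^*$ from the root. If a cut leaves one child without design points, delete the cut and keep the other subtree. Otherwise, use (A3) to move the cut to a point of the split-net that divides the design points of the node in the same way. This produces a forest $\mathcal E^*$ in the support of the prior, with heights $B^*$ and the same values on the design. The depth and the number of leaves do not increase.

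At depths $\lesssim\log n$, both rules give $q_\ell\ge n^{-C}$. A node is terminal with probability at least $1-\nu$. Let $n_j$ count the splits on coordinate $j$. The Dirichlet moment formula gives

$$\Pi(\mathcal E^*)\ge n^{-CN}\,\mathbb E\prod_j\eta_j^{n_j}\ge n^{-CN}\min(1,\zeta p^{-\xi})^{\min(d,N)}(\zeta+N)^{-N}\ge e^{-CE_n}.$$

By (P2), the event $\max_{t,k}|\beta_k^t-\beta_k^{*t}|\le1/(nT)$ has conditional probability at least $\exp\{-CN(\log n+TH^2)\}$. On this event, $\|f-f_0\|_n\lesssim\epsilon_n$. Also, $\Pi\{|\sigma_0^2/\sigma^2-1|\le1/n\}\ge c/n$. Let $\mathcal K_n$ be the intersection of these two events with $\{\mathcal E=\mathcal E^*\}$. Then $\Pi(\mathcal K_n)\ge e^{-CE_n}$.

*Step 2: the sieve.* Let $\bar N=\lceil M_1D_n/\log n\rceil$, with $M_1\ge1$ to be chosen. There are at most $2^{2k+T}$ forest shapes with $k$ splits. At most $T2^\ell$ nodes have depth less than $\ell$. Hence at least $k/2$ splits occur at depth at least $\ell=\lfloor\log_2(k/2T)\rfloor$. For $k>\bar N$, we have $\ell\ge c\log n$, and so

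$$\Pi\{k\text{ splits}\}\le2^{2k+T}q_\ell^{k/2}\le\exp(-c_2k\log n/\omega_n^2).$$

Here $c_2$ does not depend on $M_1$. Thus the probability of more than $\bar N$ splits is at most $Ce^{-c_2M_1E_n}$.

If $p>n$, we also bound the number of coordinates used. A forest with at most $\bar N$ splits draws at most $3\bar N$ coordinates. Marginally, these draws follow a Pólya urn, in which every draw after the first is new with conditional probability at most $\zeta p^{1-\xi}$. Put $\bar d=\lceil M_2E_n/\log p\rceil$. The probability of more than $\bar d+1$ distinct values among $3\bar N$ draws is at most

$$2^{3\bar N}(\zeta p^{1-\xi})^{\bar d}\le e^{-c_2M_1E_n},$$

provided that $M_2$ is large relative to $M_1$.

Let $\mathcal S_n$ consist of the forests with at most $\bar N$ splits that, when $p>n$, use at most $\bar d+1$ coordinates. Then

$$\Pi(\mathcal E\notin\mathcal S_n)\le Ce^{-c_2M_1E_n},\qquad\log|\mathcal S_n|\lesssim D_n. \tag{8}$$

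For the second bound, there are at most $2^{3\bar N+1}$ shapes. When $p>n$, there are at most $p^{\bar d+1}\le e^{CE_n}$ sets of coordinates. Given these choices, each split has at most $n^C$ possibilities.

*Step 3: the likelihood.* Let $g=(f(x_i)-f_0(x_i))_{i\le n}$, $u=\sigma_0^2/\sigma^2$ and $W=\|\varepsilon\|^2/\sigma_0^2$, where $\|\cdot\|$ is the Euclidean norm. The log-likelihood ratio $\Lambda$ satisfies

$$2\Lambda=n\log u-(u-1)W-u\big(\|g\|^2-2\langle g,\varepsilon\rangle\big)/\sigma_0^2. \tag{9}$$

Let $P_{\mathcal E}$ project $\mathbb R^n$ onto the span of $f_0$ and the leaf indicators of $\mathcal E$, evaluated on the design. By chi-squared tail bounds, (8) and a union bound, the following hold with probability tending to one:

$$|W-n|\le\sqrt{nD_n},\qquad\|P_{\mathcal E^*}\varepsilon\|^2\le E_n,\qquad\max_{\mathcal E\in\mathcal S_n}\|P_{\mathcal E}\varepsilon\|^2\le CD_n.$$

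We work on this event. By (9), $\Lambda\ge-CE_n$ on $\mathcal K_n$. Hence

$$\int e^\Lambda\,d\Pi\ge e^{-C_2E_n}, \tag{10}$$

where $C_2$ does not depend on $M_1$.

For $\mathcal E\in\mathcal S_n$, use $2\langle g,\varepsilon\rangle\le\|g\|^2/2+2\|P_{\mathcal E}\varepsilon\|^2$. Write $V(u)=u-1-\log u$, which is at least $\frac14\min\{(u-1)^2,|u-1|\}$. Since $D_n=o(n)$, equation (9) gives

$$2\Lambda\le-nV(u)+|u-1|\sqrt{nD_n}+CuD_n-\frac{u\|g\|^2}{2\sigma_0^2}\le-\frac n2V(u)-\frac{u\|g\|^2}{2\sigma_0^2}+CD_n.$$

If $|u-1|>1/2$, the right side is at most $-cn$. Otherwise $|\sigma^2-\sigma_0^2|\le2\sigma_0^2|u-1|$, and the right side is at most $-cn(\|f-f_0\|_n+|\sigma^2-\sigma_0^2|)^2+CD_n$. Consequently, for $\mathcal E\in\mathcal S_n$ and parameters in the set in (2),

$$\Lambda\le-(cM^2-C)D_n. \tag{11}$$

*Step 4: conclusion.* By Fubini's theorem, $\mathbb E_0\int_{\mathcal E\notin\mathcal S_n}e^\Lambda d\Pi=\Pi(\mathcal E\notin\mathcal S_n)$. Choose $M_1>C_2/c_2$. Then (8), (10) and Markov's inequality show that the posterior mass outside $\mathcal S_n$ tends to zero. This proves (3), since $N(\mathcal E)\le2\bar N$ on $\mathcal S_n$. For sufficiently large $M$, (10) and (11) prove (2). ∎

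### A.5 Proof of Theorem 4 and Corollary 1

**Proof of Theorem 4.** Let $\bar N=\lceil M\omega_n^2n\epsilon_n^2/\log n\rceil$, with $M$ and $\epsilon_n$ from Theorem 3. Since $s_T\ge s_1>0$, we have $\bar N\le n^{1-c}$.

Take $h$ from Theorem 2 with $N=\bar N$, and put $f_0(x)=h(x_1,\dots,x_d)$. We use part (ii) of that theorem for cases (a) and (b), and part (i) otherwise. Write its conclusion as $\mathrm{Leb}\{|F-h|\ge\delta\}\ge\rho$. In every case, $\rho\ge(\log n)^{-C}$.

Theorem 3 is uniform over truths and designs. Applying it conditionally on the design shows that the posterior probability of $N(\mathcal E)>\bar N$ tends to zero.

Now let $f$ have at most $\bar N$ leaves. Fixing the last $p-d$ coordinates gives a function to which Theorem 2 applies. By Fubini's theorem, the set $G_f=\{|f-f_0|\ge\delta\}$ has measure at least $\rho$.

We transfer this bound to the design. A box has at most $(2n+1)^{2p}$ traces on $2n$ given points. Given the traces of the leaves, the trace of $G_f$ is determined by the signs of $4n$ affine functions of at most $\bar N$ heights. These functions have at most $(8n+1)^{\bar N}$ sign patterns. Thus the sets $G_f$ have at most $e^{C\bar N\log n}$ traces on any $2n$ points.

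Let $\mathbb P_n$ be the empirical measure of the design. The inequality of Vapnik and Chervonenkis (1971) states that a class with at most $S$ traces on any $2n$ points satisfies $\mathbb P\{\sup_G|\mathbb P_n(G)-\mathrm{Leb}(G)|>t\}\le4Se^{-nt^2/8}$ whenever $nt^2\ge2$. With $t=\rho/2$, this bound tends to zero. Hence, with probability tending to one, every such $f$ satisfies

$$\min(\|f-f_0\|_n,\|f-f_0\|_2)\ge\delta\sqrt{\rho/2}.$$

For (i), we have $\bar N\le n^{1/(2s_T+1)}(\log n)^C$ and $\delta=\rho\bar N^{-s_T}$, which gives the claim.

For (ii), $\rho$ is a constant. Let $s'=s$ in cases (a) and (b), and $s'=s_T$ in case (c). Then $\bar N\asymp(n/\log n)^{1/(2s'+1)}$ and $\delta\asymp\bar N^{-s'}\asymp\epsilon_n$. ∎

**Proof of Corollary 1.** By Theorems 3(i) and 4(i), the worst-case rate is $n^{-s_T/(2s_T+1)}$ up to powers of $\log n$. We also have

$$\frac s{2s+1}-\frac{s_T}{2s_T+1}\asymp s-s_T.$$

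This proves the stated equivalence. Assertions (i)–(iv) then follow from Proposition 1. ∎
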